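\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\hat}[1]{\widehat{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\begin{center}
{\bf\LARGE The Cost of Estimating an Arbitrary\\[4pt] Additive Measure of Sparsity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Many measures of sparsity in compressed sensing are built from sums $S(x)=\sum_{i=1}^p g(x_i)$. When $g(t)$ is $|t|$ or $t^2$, such a sum can be estimated from a few random linear measurements. The cost for general $g$ is the subject of a question that Alon, Matias and Szegedy raised for data streams in 1996, and even the boundary between easy and hard functions has been only partly known. In this paper, we determine the cost for \emph{every} even function $g\geq 0$ with $g(0)=0$, for signals $x\in\{-M,\dots,M\}^p$ and relative error $\ve$. The answer is an explicit shortest-path formula. It is tight up to powers of $\log(pM)$ and a constant factor in $\ve$, and it requires no monotonicity, smoothness or growth condition on $g$. A second formula gives the cost of adaptive measurements, and shows that two rounds are essentially as good as any number. The same formulas give the memory needed by one-pass and multi-pass turnstile streaming algorithms. As consequences, we obtain a zero--one law with no exceptional functions, and we show that the error rate $n^{-1/2}$ is governed by a triangle inequality for $\sqrt g$.
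\end{abstract}

\section{Introduction}

In compressed sensing (CS), a signal $x\in\R^p$ is observed through measurements
\begin{equation}\label{model}
y_l=\langle a_l,x\rangle+e_l,\qquad l=1,\dots,n,
\end{equation}
where the vectors $a_l$ are chosen by the user and the $e_l$ are noise variables. The number of measurements needed to recover $x$ depends on its sparsity, which is rarely known in advance. Lopes~\cite{lopes} showed that the numerical sparsity $\|x\|_1^2/\|x\|_2^2$ can be estimated without recovering $x$. Using Cauchy and Gaussian measurements, he obtained a relative error of order $n^{-1/2}$ plus a noise term, for every non-zero signal and in every dimension.

The two ingredients of this ratio are sums of the form
\begin{equation}\label{Sdef}
S(x):=\sum_{i=1}^p g(x_i).
\end{equation}
So are $\|x\|_0$, the number of coordinates above a threshold, and the usual non-convex penalties. Our aim is to find, for each function $g$, how many measurements it takes to estimate $S(x)$.

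We represent signals in fixed-point form, so that $x\in\I^p$ with $\I:=\{-M,\dots,M\}$ and $p,M\geq 2$. The only assumptions on $g:\I\to[0,\infty)$ are
\[
g(0)=0,\qquad g(-t)=g(t),\qquad g\not\equiv 0 .
\]
In~\eqref{model} we require $\|a_l\|_\infty\leq 1$ and $|e_l|\leq\sigma$, where $(pM)^{-10}\leq\sigma\leq 1/40$. (Some limit on precision is needed, since one exact real number can encode an integer vector.) The law of $e_l$ is unknown and may depend on $l$, $x$ and $a_l$. Given these, $e_l$ is drawn independently of the other noise variables and of the user's randomness. We write $n(\ve)$ for the least number of non-adaptive random measurements from which some estimator achieves
\begin{equation}\label{goal}
\P\big(|\hat S-S(x)|\leq \ve S(x)\big)\geq 2/3
\end{equation}
for all $x\in\I^p$ and all such noise laws. We write $n_{\rm ad}(\ve)$ for the same quantity when $a_l$ may depend on $y_1,\dots,y_{l-1}$.

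\subsection{Motivations and the role of the function $g$}

\begin{itemize}
\item {\bf Choosing a measure of sparsity.} A useful measure should discount small coordinates, and it should be cheaper to estimate than the signal itself. These aims conflict. The sum $\sum_i\min(1,x_i^2/\lambda^2)$ is easy to estimate, whereas counting the coordinates with $|x_i|\geq\lambda$ can take nearly $p$ measurements. A general formula shows the price of every choice in between.

\item {\bf Sequential and batch designs.} Measurements may be taken all at once or in stages. It is useful to know for which $g$ stages help, and how many are worth having.

\item {\bf Data streams.} In the \emph{turnstile} model, $x$ starts at $0$ and receives a sequence of positive and negative integer updates, while remaining in $\I^p$. An algorithm makes one or more passes over the updates and must achieve~\eqref{goal}. Its cost is the number of bits it stores; computation, random bits and access to $g$ are free. Alon, Matias and Szegedy~\cite{ams} studied the powers $g(t)=|t|^r$, and asked for the memory needed by other functions.
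\end{itemize}

\subsection{A path length attached to $g$}

The difficulty of estimating $S(x)$ turns out to have one source. A change in a coordinate that matters to $S$ may be a sum of a few steps that are each cheap under $g$. Many other coordinates can then hold those cheap values, and they mask the change. The following definition quantifies this effect.

\begin{definition}\label{def}
For $R>0$ and $z\in\Z$, let
\begin{equation}\label{ddef}
d_R(z):=\min\Big\{\sum_{j=1}^m\sqrt{\frac{g(t_j)}{R}+\frac1p}\ :\ m\geq 0,\ \ t_j\in\I,\ \ t_1+\dots+t_m=z\Big\}.
\end{equation}
For $u,v\in\I$ with $g(u)>g(v)$, let $\theta(u,v):=1-g(v)/g(u)$. For $\ve\in(0,1]$, define
\begin{equation}\label{Ldef}
\Lambda(\ve):=\max_{\theta(u,v)\geq\ve}\ \frac{1}{d_{R(u,v)}(u-v)^2},
\qquad\text{where}\quad R(u,v):=\frac{\theta(u,v)^2\,g(u)}{\ve^2}.
\end{equation}
Let $\Lambda_0(\ve)$ be the same maximum restricted to $v=0$.
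\end{definition}

To interpret $R(u,v)$, suppose that $k=\theta^2/\ve^2$ coordinates each equal $u$ or $v$ at random. They contribute about $R(u,v)$ to $S(x)$, and this contribution fluctuates by about $\ve R(u,v)$. Thus $R(u,v)$ is the largest size of $S(x)$ at which an estimator must tell $u$ from $v$.

The function $d_R$ is even and subadditive. Directly from the definition,
\begin{equation}\label{basic}
d_R(z)^2\geq\min(1,R'/R)\,d_{R'}(z)^2,\qquad\quad
d_R(z)\geq \frac{\max(1,|z|/M)}{\sqrt p}\quad(z\neq 0),
\end{equation}
and
\begin{equation}\label{energy}
\sum_{i=1}^p d_R(x_i)^2\leq 2\quad\text{whenever } S(x)\leq R.
\end{equation}
We also have $\frac12\min(p,\ve^{-2})\leq\Lambda_0(\ve)\leq\Lambda(\ve)\leq p$, and
\begin{equation}\label{scaling}
\Lambda_0(\ve)\leq\Lambda_0(\ve/\kappa)\leq \kappa^2\Lambda_0(\ve)\qquad(\kappa\geq1).
\end{equation}

\subsection{Related work.}

Powers are well understood. Stable laws handle $g(t)=|t|^r$ for $r\leq 2$~\cite{ams,indyk}, and were applied to sparsity estimation in~\cite{lopes,lopes2}. For $r>2$ and fixed $\ve$, the cost is $p^{1-2/r}$ up to logarithms~\cite{bjks,iw}. The dependence on $\ve$ was studied in~\cite{ganguly,lw,wz}.

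For general $g$, Braverman and Ostrovsky~\cite{bo} characterized the increasing functions that need only polylogarithmic memory. Braverman and Chestnut~\cite{bc} treated functions that decrease away from the origin. The closest earlier work is by Braverman, Chestnut, Woodruff and Yang~\cite{bcwy}. They decided which functions need subpolynomial memory in one or two passes, except for a class of ``nearly periodic'' functions, which they left open. Pettie and Wang~\cite{pw} gave sketches for characteristic exponents of L\'evy processes, including many nearly periodic functions, and conjectured that the L\'evy--Khintchine representation leads to a full characterization. These results do not give the cost of a general $g$ as a function of $p$ and $\ve$. A parallel line of work concerns norms rather than sums~\cite{akr,bbcky,yang}.

Our proofs use several known ideas. The estimator combines hashing as in CountSketch~\cite{ccf} with recursive subsampling~\cite{iw,bo2}, and it allocates precision across levels in the manner of multilevel Monte Carlo~\cite{giles}. Exponential kernels like the one in Section~\ref{sec:law} are a standard way to map a metric space into Hilbert space. The lower bound uses the Hellinger method of~\cite{bjks}, whose geometric form is developed in~\cite{ajp,akr}. One step of it is a version of the known lower bound for the Gap-Hamming problem~\cite{cr,bgpw}, which we prove in the form we need. Gap-Hamming instances were combined with other hard problems in~\cite{wz}.

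\subsection{Our contributions.}

Put $L:=\log(pM)$. Our main result is that there is an absolute constant $C$ such that, for all $g$, $p$, $M$ and $\ve\leq 1/C$,
\begin{equation}\label{main}
\frac{\Lambda(C\ve)}{CL}\leq n(\ve)\leq CL^9\Lambda(\ve/C),
\qquad\quad
\frac{\Lambda_0(\ve)}{CL}\leq n_{\rm ad}(\ve)\leq CL^9\Lambda_0(\ve).
\end{equation}
The same two quantities determine the memory of turnstile algorithms, linear or not. Up to the stated factors, this answers the turnstile form of the question in~\cite{ams}, including the case left open in~\cite{bcwy}. We are not aware of an earlier characterization that covers all $g$, even for fixed $\ve$.

Two ideas make the bounds meet. For the upper bound, we build from $d_R$ a measurement law that plays the role of the Cauchy law. For the lower bound, we use the logarithmic Sobolev inequality to join the Gap-Hamming obstruction to the masking obstruction, losing only a constant.

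Section~\ref{sec:root} identifies the functions that have the rate $n^{-1/2}$. Section~\ref{sec:est} presents the estimators. Section~\ref{sec:low} gives the lower bounds and the zero--one law, and Section~\ref{sec:ex} works out examples. The proofs are collected in the appendix.

\paragraph{Notation.} The letters $c,C$ denote positive absolute constants that may change from line to line. In particular, they do not depend on $g$. Logarithms are natural unless marked otherwise. We write $\KL$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information. The Hellinger distance between discrete laws is given by $h(P,P')^2=1-\sum_\omega\sqrt{P(\omega)P'(\omega)}$.

\section{Conditions for the rate $n^{-1/2}$ in terms of $g$}\label{sec:root}

By~\eqref{main}, a dimension-free error rate of $n^{-1/2}$ corresponds, up to logarithms, to a bound on $\ve^2\Lambda(\ve)$. Such a bound can be checked without computing any paths. Let $K(g)\in[1,\infty]$ be the least constant $K$ such that
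\begin{equation}\label{triangle}
\sqrt{g(v+t)}\leq\sqrt{g(v)}+K\sqrt{g(t)}\qquad\text{whenever } v,\ t,\ v+t\in\I,
\end{equation}
with $K(g)=\infty$ if no finite constant works.

\begin{proposition}\label{prop}
For every $g$,
\[
K(g)^2\ \leq\ \sup_{p\geq2}\ \sup_{0<\ve\leq1}\ \ve^2\Lambda(\ve)\ \leq\ 4K(g)^2.
\]
\end{proposition}

\paragraph{Remarks.} If $\sqrt g$ is subadditive, then $K(g)=1$, and so $CL^9/\ve^2$ measurements suffice. This covers $\|x\|_0$, the powers $r\leq2$, and all penalties that are increasing and concave in $|t|$. It also covers all symmetric L\'evy exponents, and the square of every translation-invariant metric on $\Z$. No representation of $g$ through a characteristic function is needed.

\section{Estimation results for $S(x)$}\label{sec:est}

\subsection{Sketching with a law adapted to $g$}\label{sec:law}

Fix $R>0$ and $\delta\in(0,1]$, and put
\[
\gamma:=\frac{2\log(50M\sqrt p)}{\delta},\qquad f(z):=e^{-\gamma d_R(z)}\quad(z\in\Z).
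\]
The function $f$ is summable by~\eqref{basic}. Let $\xi$ be a random variable on $[-\pi,\pi]$ with density
\begin{equation}\label{law}
\omega\ \mapsto\ \frac{1}{2\pi\|f\|_2^2}\Big|\sum_{z\in\Z}f(z)e^{\sqrt{-1}\,\omega z}\Big|^2,
\end{equation}
and let $\phi(z):=\E\, e^{\sqrt{-1}\,\xi z}$.

\begin{lemma}\label{kernel}
For all $z\in\Z$ we have $0\leq\phi(z)\leq1$ and $1-\phi(z)\leq\frac12\gamma^2d_R(z)^2$. If $d_R(z)\geq\delta$, then $\phi(z)\leq 1/10$.
\end{lemma}

Given a set $T\subset\{1,\dots,p\}$ and a number $W>0$, we use this law as follows. Assign the indices of $T$ independently and uniformly to $b:=\lceil5\gamma^2W\rceil$ buckets, and draw independent copies $\xi_i$ of $\xi$. For each bucket, take one measurement with entries $\xi_i/\pi$ on that bucket and $0$ elsewhere. If $y_{(i)}$ is the measurement of the bucket containing $i$, give each candidate value $u\in\I$ the score
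\[
\cos\big(\pi y_{(i)}-\xi_i u\big).
\]
Repeat this independently $\lceil CL\rceil$ times, and let $\hat x_i$ be the candidate with the highest average score.

\begin{lemma}\label{point}
This procedure takes at most $CL(1+L^2W/\delta^2)$ measurements. If $\sum_{i\in T}d_R(x_i)^2\leq W$, then with probability at least $1-10^{-3}/p$,
\[
d_R(\hat x_i-x_i)<\delta\quad\text{for all } i\in T.
\]
\end{lemma}

The value $\hat x_i$ may be far from $x_i$ on the real line. It is close in the distance defined by $g$, and this is why oscillating functions need no special treatment.

\subsection{Estimation procedure for $S(x)$}\label{sec:proc}

Let $\ve\in(0,1/3]$, and set $\eta:=\ve/1200$ and $J:=\lceil\log_2(100p)\rceil$. We first define an estimator for a trial value $R$ of $S(x)$.

Let $T_0:=\{1,\dots,p\}$, and form $T_{j+1}$ by keeping each element of $T_j$ independently with probability $1/2$. For $0\leq j<J$, apply the procedure of Section~\ref{sec:law} to $T_j$, using fresh randomness and the parameters
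\begin{equation}\label{params}
W_j:=200J\,2^{-j},\qquad \delta_j^2:=\frac{2^{-j}}{J\Lambda(\eta)}.
\end{equation}
Call the outputs $\hat x_{ij}$. With $\tau_j:=\eta^2R\,2^{-j}/J$, define for $i\in T_j$
\[
G_{ij}:=g(\hat x_{ij})\,1\{g(\hat x_{ij})\geq4\tau_j\},\qquad
\zeta_{ij}:=1-2\cdot1\{i\in T_{j+1}\},
\]
and put
\begin{equation}\label{SR}
\hat S_R:=\sum_{j=0}^{J-1}2^j\sum_{i\in T_j}\zeta_{ij}G_{ij}.
\end{equation}

Although the range of $g$ is unrestricted, few trial values are needed.

\begin{lemma}\label{scales}
If $\Lambda_0(1)<p/8$, there is a set $\mathcal R$ of at most $CL^2$ positive numbers such that every non-zero value $S(x)$ satisfies $S(x)\leq R<2S(x)$ for some $R\in\mathcal R$.
\end{lemma}

If $\Lambda_0(1)\geq p/8$, we measure each coordinate, round to recover $x$, and return $S(x)$. Otherwise, fix $\alpha\in(0,1)$. For each $R\in\mathcal R$, let $\tilde S_R$ be the median of $\lceil C\log(2|\mathcal R|/\alpha)\rceil$ independent copies of $\hat S_R$. Our estimate $\hat S$ is $\tilde S_R$ for the largest $R\in\mathcal R$ such that $\tilde S_R\geq R/3$. It is $0$ if there is no such $R$.

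\subsection{Confidence interval.}

\begin{theorem}\label{upper}
Let $\ve\in(0,1/3]$ and $\alpha\in(0,1)$. The procedure above takes at most $CL^9\Lambda(\ve/1200)\log(2/\alpha)$ non-adaptive measurements, and for every $x\in\I^p$,
\begin{equation}\label{CI}
\P\Big(S(x)\in\Big[\frac{\hat S}{1+\ve},\frac{\hat S}{1-\ve}\Big]\Big)\geq1-\alpha .
\end{equation}
\end{theorem}

\paragraph{Remarks.} The bound contains no power of $1/\ve$ beyond what is in $\Lambda$. The reason is that the individual values $g(x_i)$ need not be estimated to relative error $\ve$. The errors at one level may be much larger, and biased, but in~\eqref{SR} they are multiplied by fresh random signs.

\subsection{Estimating $S(x)$ in two rounds}\label{sec:two}

With a second round available, the first round only has to locate the important coordinates. We make two changes. In~\eqref{params}, we take
\[
\delta_j^2:=\frac{2^{-j}}{9J\Lambda_0(\eta)}.
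\]
We then flag the indices $i\in T_j$ with $d_R(\hat x_{ij})\geq2\delta_j$, keeping the first $\lfloor W_j/\delta_j^2\rfloor$ of them if there are more. In the second round, each flagged coordinate is measured directly and recovered by rounding. We set $G_{ij}:=g(x_i)$ if $i$ is flagged at level $j$, and $G_{ij}:=0$ otherwise.

\begin{theorem}\label{uppertwo}
Let $\ve\in(0,1/3]$ and $\alpha\in(0,1)$. The two-round procedure takes at most $CL^9\Lambda_0(\ve)\log(2/\alpha)$ measurements, and it satisfies~\eqref{CI} for every $x\in\I^p$.
\end{theorem}

\section{Lower bounds for all procedures}\label{sec:low}

We prove the lower bounds in a model that contains both linear measurements and streaming. Alice holds $X\in\I^p$ and Bob holds $Y\in\{-2M,\dots,2M\}^p$, with the promise that $x=X-Y$ lies in $\I^p$. They share random bits and exchange messages, after which Bob must output $\hat S$ satisfying~\eqref{goal}. The protocol is \emph{one-way} if only Alice speaks. Its cost is the largest number of bits sent.

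\begin{theorem}\label{lower}
There are absolute constants $c>0$ and $C_0\geq3$ such that the following holds for all $g$, $p$, $M$ and $0<\ve\leq1/C_0$. Every one-way protocol has cost at least $c\Lambda(C_0\ve)$. Every protocol, with any number of rounds, has cost at least $c\Lambda_0(\ve)$.
\end{theorem}

\begin{corollary}\label{cormain}
The bounds~\eqref{main} hold. Moreover, for $\ve\leq 1/C$, the least memory $s_q(\ve)$ of a $q$-pass turnstile algorithm satisfies
\[
c\Lambda(C\ve)\leq s_1(\ve)\leq CL^{10}\Lambda(\ve/C),
\qquad\quad
\frac cq\,\Lambda_0(\ve)\leq s_q(\ve)\leq CL^{10}\Lambda_0(\ve)\quad(q\geq2).
\]
\end{corollary}

Now let $g$ be defined on all of $\Z$. Call it \emph{tractable in $q$ passes} if $s_q(\ve)$ is bounded by a polynomial in $1/\ve$ and $\log(pM)$, uniformly over $p$, $M$ and $\ve$.

\begin{corollary}[Zero--one law]\label{zeroone}
Let $g:\Z\to[0,\infty)$ be even, with $g(0)=0$. Then $g$ is tractable in one pass if and only if there is a constant $\kappa>0$ such that
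\begin{equation}\label{zo}
\theta(u,v)^\kappa\,g(u)\leq(2\log M)^\kappa\Big(\sum_{j=1}^m\sqrt{g(t_j)}\Big)^2
\end{equation}
for all $M\geq2$ and all $u,v,t_1,\dots,t_m\in\{-M,\dots,M\}$ with $g(u)>g(v)$ and $u-v=\sum_jt_j$. For each fixed $q\geq2$, it is tractable in $q$ passes if and only if this condition holds in the special case $v=0$.
\end{corollary}

\paragraph{Remarks.} In words, $g$ is tractable in two passes exactly when $\sqrt g$ is subadditive up to a polylogarithmic factor. We have not optimized the powers of $L$, and our decoder searches over all of $\I$. The lower bounds use negative updates, so they do not settle the insertion-only model.

\section{Examples}\label{sec:ex}

\paragraph{Counting large coordinates.} Let $g(t)=1\{|t|\geq\lambda\}$ for an integer $2\leq\lambda\leq M$. The decomposition $\lambda=(\lambda-1)+1$ gives $d_R(\lambda)\leq2/\sqrt p$. Hence $\Lambda_0(\ve)\geq p/4$, and even adaptive procedures need at least $cp/L$ measurements.

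\paragraph{High powers.} Let $g(t)=|t|^r$ with $r>2$ and $M\geq p$. Up to constants depending on $r$,
\begin{equation}\label{powers}
\Lambda(\ve)\asymp\min\big(p,\ p^{1-2/r}\ve^{-2}\big),\qquad
\Lambda_0(\ve)\asymp\min\big(p,\ p^{1-2/r}\ve^{-4/r}\big).
\end{equation}
For the upper bounds, the inequality $|t|^r/R+1/p\geq t^2R^{-2/r}p^{2/r-1}$ gives $d_R(z)\geq|z|R^{-1/r}p^{1/r-1/2}$, and we have $|u-v|\geq\theta|u|/r$. For the lower bounds, use unit steps. Take $u=\lceil p^{1/r}\rceil$ and $v=u-\lceil\ve u\rceil$ for $\Lambda$, and $u=\lceil(\ve^2p)^{1/r}\rceil$ for $\Lambda_0$. The two exponents of $\ve$ are those found in~\cite{ganguly,lw} and in~\cite{wz}, respectively.

\paragraph{A function with approximate periods.} Let $\|t\|$ be the distance from $\sqrt2\,t$ to the nearest integer, and let $g(t)=\|t\|^r$. For $0<r\leq2$ we have $K(g)=1$. For $r>2$ and $M\geq2p^2$, the orders are again~\eqref{powers}. The upper bounds follow as before, because $\|\cdot\|$ is even and subadditive. For the lower bounds, Dirichlet's theorem gives $1\leq t_0\leq2p$ with $0<\|t_0\|\leq1/(2p)$. Then $g(jt_0)=|j|^rg(t_0)$ for $|j|\leq p$, so the previous paths can be reused.

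\paragraph{A large gain from a second round.} Let $g(t)=|t|(2+(-1)^t)$ and $M\geq p$. Since $|t|\leq g(t)\leq3|t|$, we have $\Lambda_0(\ve)\leq3/\ve^2$. Taking $u$ to be the largest even element of $\I$ and $v=u-1$ gives $\Lambda(\ve)\geq p/2$ for all $\ve\leq2/3$.

\section{Appendix}

We prove the results in the order in which they were stated. The following observation is used several times.

\begin{lemma}\label{reorder}
Suppose that $u,v,t_1,\dots,t_m\in\I$ and $\sum_jt_j=u-v$. After reordering the steps and deleting some of them, they form a walk from $v$ to $u$ that stays in $\I$ and has at most $2M$ steps.
\end{lemma}

\begin{proof}
Start at $v$. From a position $z\geq0$ take an unused non-positive step, and from a position $z<0$ take an unused non-negative step. This keeps the walk in $\I$. If no such step is available, the remaining steps all have the same sign, and they lead monotonically to $u$. Finally, erase loops.
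\end{proof}

\subsection{Proof of Proposition~\ref{prop}.}

For a pair in~\eqref{Ldef}, write $\theta=\theta(u,v)$ and $R=R(u,v)$. Since $\theta/2\leq1-\sqrt{1-\theta}\leq\theta$,
\begin{equation}\label{sqrtgap}
\tfrac12\ve\sqrt R\ \leq\ \sqrt{g(u)}-\sqrt{g(v)}\ \leq\ \ve\sqrt R.
\end{equation}
Suppose that $K(g)<\infty$. Arrange a shortest path for $d_R(u-v)$ as in Lemma~\ref{reorder}, and apply~\eqref{triangle} to each step. This shows that the middle term of~\eqref{sqrtgap} is at most $K(g)\sqrt R\,d_R(u-v)$, which proves the upper bound.

For the lower bound, let $u=v+t$ with $u,v,t\in\I$ and $g(u)>g(v)$. Choose $\ve=\theta(u,v)$, so that $R=g(u)$. The path with the single step $t$, together with~\eqref{sqrtgap}, gives
\[
\ve^2\Lambda(\ve)\geq\frac{\ve^2R}{g(t)+R/p}\geq\frac{\big(\sqrt{g(u)}-\sqrt{g(v)}\big)^2}{g(t)+g(u)/p}.
\]
Now let $p\to\infty$. \qed

\subsection{Proofs of Lemmas~\ref{kernel}, \ref{point} and~\ref{scales}.}

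\begin{proof}[Proof of Lemma~\ref{kernel}]
Expanding the square in~\eqref{law} gives
\[
\phi(z)=\frac{\sum_wf(w)f(w+z)}{\|f\|_2^2}\in[0,1],\qquad
1-\phi(z)=\frac{\sum_w(f(w)-f(w+z))^2}{2\|f\|_2^2}.
\]
We have $|d_R(w)-d_R(w+z)|\leq d_R(z)$, and $|e^{-s}-e^{-t}|\leq\frac12|s-t|(e^{-s}+e^{-t})$ for all real $s,t$. Hence the last numerator is at most $\gamma^2d_R(z)^2\|f\|_2^2$.

If $d_R(z)\geq\delta$, then $d_R(w)+d_R(w+z)\geq\max(\delta,d_R(w))\geq\frac12(\delta+d_R(w))$. Using $\|f\|_2\geq f(0)=1$, the bound~\eqref{basic} and $\gamma\geq1$, we obtain
\[
\phi(z)\leq e^{-\gamma\delta/2}\sum_{w\in\Z}e^{-\gamma|w|/(2M\sqrt p)}
\leq\frac{1+4M\sqrt p}{50M\sqrt p}\leq\frac1{10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{point}]
The count follows from $\gamma\leq CL/\delta$. Without measurement noise, the expected score of the candidate $u$ for the index $i$ is
\[
\phi(x_i-u)\prod_{i'\in T\setminus\{i\}}\Big(1-\frac{1-\phi(x_{i'})}{b}\Big).
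\]
By Lemma~\ref{kernel}, the product is at least $1-\gamma^2W/(2b)\geq0.9$ and at most $1$. So the expected score is at least $0.9$ when $u=x_i$, and at most $0.1$ when $d_R(u-x_i)\geq\delta$.

Apply Hoeffding's inequality and a union bound over the at most $p(2M+1)$ pairs $(i,u)$. With the stated probability, every average noiseless score is within $0.3$ of its mean. Noise changes each score by at most $\pi\sigma<0.1$. Hence $x_i$ has average score above $1/2$, and every $u$ with $d_R(u-x_i)\geq\delta$ has average score below $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{scales}]
If $u=t+t'$ with $u,t,t'\in\I$ and $g(u)>p\max(g(t),g(t'))$, then $d_{g(u)}(u)\leq2\sqrt{2/p}$, and so $\Lambda_0(1)\geq p/8$. The hypothesis therefore implies
\begin{equation}\label{weak}
g(t+t')\leq p\max(g(t),g(t'))\qquad\text{whenever }t,\ t',\ t+t'\in\I.
\end{equation}
Let $r_1$ be the least positive value of $g$. As long as there is one, let $r_{k+1}$ be the least value of $g$ exceeding $p^2r_k$. Put $F_k:=\{t\in\I:g(t)\leq pr_k\}$.

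Choose $u>0$ with $g(u)=r_{k+1}$. At least half of the elements $t\in F_k$ are non-negative, and for these we have $u-t\in\I$. By~\eqref{weak}, $u-t\in F_{k+1}$. Also $u-t\notin F_k$, since otherwise~\eqref{weak} would give $g(u)\leq p^2r_k$. Hence $|F_{k+1}|\geq\frac32|F_k|$, and the sequence $(r_k)$ has at most $C\log M$ terms.

Every positive value of $g$ lies in some interval $[r_k,p^2r_k]$. Hence every positive value of $S$ lies in some $[r_k,p^3r_k]$. Let $\mathcal R$ consist of the integer powers of two in $\bigcup_k[r_k,2p^3r_k]$.
\end{proof}

\subsection{Proofs of Theorems~\ref{upper} and~\ref{uppertwo}.}

If $\Lambda_0(1)\geq p/8$, both theorems follow from~\eqref{scaling} and $\Lambda_0\leq\Lambda$. So assume otherwise. Write $g_i:=g(x_i)$ and $S:=S(x)$, and fix a trial value $R\geq S$.

By~\eqref{energy}, the sum $\sum_{i\in T_j}d_R(x_i)^2$ has mean at most $2^{1-j}$. It therefore exceeds $W_j$ with probability at most $1/(100J)$. Since $J\leq10p$, Lemma~\ref{point} shows that with probability at least $0.98$,
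\begin{equation}\label{good}
\sum_{i\in T_j}d_R(x_i)^2\leq W_j\quad\text{and}\quad d_R(\hat x_{ij}-x_i)<\delta_j\qquad\text{for all } j<J,\ i\in T_j.
\end{equation}

\paragraph{Step 1: the error in one coordinate.} We claim that, for either procedure, \eqref{good} implies
\begin{equation}\label{coord}
(G_{ij}-g_i)^2\leq4\eta^2g_i^2+8\tau_jg_i\qquad\text{for all }j<J,\ i\in T_j.
\end{equation}

Consider the non-adaptive procedure. Put $\hat g:=g(\hat x_{ij})$, $\bar g:=\max(\hat g,g_i)$ and $\Delta:=|\hat g-g_i|$. If $\Delta>\eta\bar g$, then the values $x_i$ and $\hat x_{ij}$, suitably ordered, form a pair in the definition of $\Lambda(\eta)$. Its scale is $R'=\Delta^2/(\eta^2\bar g)$. By~\eqref{basic},
\[
\frac{2^{-j}}{J\Lambda(\eta)}>d_R(\hat x_{ij}-x_i)^2\geq\frac{\min(1,R'/R)}{\Lambda(\eta)}.
\]
This forces $R'<2^{-j}R/J$, that is, $\Delta^2<\tau_j\bar g$. Thus in all cases
\[
\Delta^2\leq\max(\eta^2\bar g^2,\ \tau_j\bar g).
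\]
In particular, if $\bar g\geq4\tau_j$, then both $\hat g$ and $g_i$ are at least $\bar g/2$. When $\hat g\geq4\tau_j$, it follows that $\bar g\leq2g_i$, and~\eqref{coord} holds. When $\hat g<4\tau_j$, it follows that $g_i<8\tau_j$. Then $G_{ij}=0$, and~\eqref{coord} holds again.

Now consider the two-round procedure. An index with $d_R(\hat x_{ij})\geq2\delta_j$ has $d_R(x_i)>\delta_j$. By~\eqref{good} there are at most $W_j/\delta_j^2$ such indices, so none is discarded. If $g_i\geq\tau_j$, then~\eqref{basic} gives
\[
d_R(x_i)^2\geq\frac{\min\big(1,\,g_i/(\eta^2R)\big)}{\Lambda_0(\eta)}\geq9\delta_j^2,
\]
so $i$ is flagged. Hence either $G_{ij}=g_i$, or $G_{ij}=0$ and $g_i<\tau_j$. This proves~\eqref{coord}.

\paragraph{Step 2: the error in $\hat S_R$.} With probability at least $0.99$, the set $T_J$ is empty. In that case, if $k$ is the last level containing $i$, then
\[
\sum_{j:\,i\in T_j}2^j\zeta_{ij}=2^k-(2^k-1)=1.
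\]
Consequently,
\begin{equation}\label{err}
\hat S_R-S=\sum_{j<J}2^j\sum_{i\in T_j}\zeta_{ij}(G_{ij}-g_i).
\end{equation}
The probability that $i$ belongs to some $T_j$ with $2^jg_i>100R$ is at most $g_i/(100R)$. So with probability at least $0.99$, no index does.

Let $E_{ij}:=G_{ij}-g_i$ if $i\in T_j$, $2^jg_i\leq100R$, and the inequality in~\eqref{coord} holds for this pair $(i,j)$. Let $E_{ij}:=0$ otherwise. With probability at least $0.96$, the error $\hat S_R-S$ equals
\[
E:=\sum_{j<J}2^j\sum_{i\in T_j}\zeta_{ij}E_{ij}.
\]
The variables $E_{ij}$ are determined by the sets, measurement vectors and noise at levels $0,\dots,j$. Given these, the signs $\zeta_{ij}$ for $i\in T_j$ are independent and unbiased. The terms of $E$ are therefore orthogonal. Since $\P(i\in T_j)=2^{-j}$,
\[
\E E^2\leq\sum_{i=1}^p\Big(4\eta^2g_i^2\sum_{j<J:\ 2^jg_i\leq100R}2^j\ +\ 8g_i\sum_{j<J}2^j\tau_j\Big)
\leq808\,\eta^2RS\leq808\,\eta^2R^2.
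\]
Chebyshev's inequality gives $\P(|E|>300\eta R)\leq0.01$. Since $300\eta=\ve/4$, we conclude that
\[
\P\big(|\hat S_R-S|\leq\ve R/4\big)\geq0.95 .
\]

\paragraph{Step 3: the choice of $R$.} After taking medians, with probability at least $1-\alpha$ we have
\[
|\tilde S_R-S|\leq\ve R/4\leq R/12\qquad\text{for all }R\in\mathcal R\text{ with }R\geq S.
\]
If $S=0$, no $R$ passes the test $\tilde S_R\geq R/3$, and $\hat S=0$. If $S>0$, the value $R\in[S,2S)$ from Lemma~\ref{scales} passes it. The selected $R$ is therefore at least $S$, and it satisfies $S\geq R/3-R/12=R/4$. Hence $|\hat S-S|\leq\ve S$, which is~\eqref{CI}.

It remains to count measurements. Let $\Lambda_*$ be $\Lambda(\eta)$ or $\Lambda_0(\eta)$, according to the procedure. Then $W_j/\delta_j^2\leq CL^2\Lambda_*$, so each level takes at most $CL^5\Lambda_*$ measurements. There are at most $CL$ levels, $CL^2$ trial values, and $CL\log(2/\alpha)$ repetitions. For Theorem~\ref{uppertwo}, we also use~\eqref{scaling}. \qed

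\subsection{Proof of Theorem~\ref{lower}.}

We use two classical inequalities for a uniform random vector $U\in\{-1,1\}^N$. Let $U^{(i)}$ denote $U$ with its $i$th sign reversed.

\begin{fact}[Marton~\cite{marton}]\label{marton}
Any random vector $A\in\{-1,1\}^N$ can be coupled with $U$ so that the expected number of coordinates in which they differ is at most $\sqrt{N\KL(A\|U)/2}$.
\end{fact}

\begin{fact}[Gross~\cite{gross}]\label{gross}
For every $F:\{-1,1\}^N\to[0,\infty)$,
\[
\E\big[F(U)\log F(U)\big]-\E F(U)\log\E F(U)\leq\frac12\sum_{i=1}^N\E\Big(\sqrt{F(U)}-\sqrt{F(U^{(i)})}\Big)^2.
\]
\end{fact}

Suppose that a discrete variable $\Pi$ has conditional law $P_U$ given $U$. Applying Fact~\ref{gross} to $F(U)=P_U(\omega)$ and summing over $\omega$ gives
\begin{equation}\label{lsi}
I(U;\Pi)\leq\sum_{i=1}^N\E\,h(P_U,P_{U^{(i)}})^2.
\end{equation}
In the other direction, if a fair bit $\chi$ selects between two laws $P,P'$ for $\Pi$, then
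\begin{equation}\label{js}
I(\chi;\Pi)\geq\tfrac12h(P,P')^2.
\end{equation}
This follows by applying $\KL\geq2h^2$ to $P$ and $P'$ against their average, and then using the triangle inequality.

\begin{lemma}\label{cov}
If $A,B\in\{-1,1\}^N$ are random vectors with covariance matrices $\Sigma_A,\Sigma_B$, then
\[
\tr(\Sigma_A\Sigma_B)\geq\frac N{32}-8\big(\KL(A\|U)+\KL(B\|U)\big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma_A$ be the orthogonal projection onto the eigenvectors of $\Sigma_A$ with eigenvalue below $1/4$, and let $r_A$ be its rank. Then
\[
\E\|\Gamma_A(A-\E A)\|_2^2\leq r_A/4,\qquad \E\|\Gamma_A(U-\E A)\|_2^2\geq r_A.
\]
By the triangle inequality, every coupling satisfies $\E\|A-U\|_2^2\geq r_A/4$. Fact~\ref{marton} now gives
\[
r_A\leq16\sqrt{N\KL(A\|U)/2}\leq N/4+128\KL(A\|U),
\]
and the same holds for $B$. Since $\Sigma_A\succeq\frac14({\rm Id}-\Gamma_A)$ and $\Sigma_B\succeq\frac14({\rm Id}-\Gamma_B)$, we have $\tr(\Sigma_A\Sigma_B)\geq(N-r_A-r_B)/16$.
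\end{proof}

We now prove the theorem. Let $\lambda\leq1/4$ be a small absolute constant, to be fixed in Step~2. Put $C_0:=\lambda^{-2}$ and $\eta:=C_0\ve\leq1$. By repeating the protocol and taking a median, we may assume that it fails with probability at most $\lambda$. This multiplies its cost by a constant, and we call the new cost $s$.

Choose a pair $(u,v)$ attaining $\Lambda(\eta)$ in the one-way case, or attaining $\Lambda_0(\eta)$ in the general case. Let $d$ be the corresponding path length in~\eqref{Ldef}. By~\eqref{scaling}, it suffices to prove $s\geq c/d^2$.

\paragraph{Step 1: the input distribution.} We distinguish two cases.

\emph{Case (a): $d\leq\eta/2$.} Put $k:=\theta(u,v)^2/\eta^2$ and $R:=kg(u)$, so that $d=d_R(u-v)$. Since $d^2\geq1/p$, we have $1\leq k\leq \eta^{-2}\leq p/4$. By Lemma~\ref{reorder}, there is a shortest path $v=z_0,z_1,\dots,z_m=u$ inside $\I$. Write
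\[
t_j:=z_j-z_{j-1},\qquad w_j:=\sqrt{g(t_j)/R+1/p},\qquad\text{so that}\quad \sum_jw_j=d.
\]
To step $j$ we attach two \emph{moves} between pairs of integers,
\[
(z_{j-1},z_{j-1})\to(z_j,z_{j-1})\qquad\text{and}\qquad(z_j,z_{j-1})\to(z_j,z_j).
\]
For either move $e$, put $t_e:=t_j$, $w_e:=w_j$ and $\mu_e:=\lambda/(p\,d\,w_j)$. Then $\sum_e\mu_ew_e^2=2\lambda/p$. Since $w_e^2\geq1/p$ and $g(t_e)\leq Rw_e^2\leq Rd^2$, we obtain
\begin{equation}\label{mu}
\sum_e\mu_e\leq\frac12,\qquad p\sum_e\mu_eg(t_e)\leq R,\qquad p\sum_e\mu_eg(t_e)^2\leq\lambda\eta^2R^2.
\end{equation}

\emph{Case (b): $d>\eta/2$.} Replace $v$ by $0$, put $k:=\min(p/2,\eta^{-2})$ and $R:=kg(u)$, and use no moves. Here $d^{-2}\leq\min(p,4\eta^{-2})\leq4k$, so it suffices to prove $s\geq ck$.

In both cases~\eqref{mu} holds, and with $\Delta:=g(u)-g(v)$ we have
\begin{equation}\label{kprop}
1\leq k\leq p/2,\qquad\sqrt k\,\Delta\geq\eta R.
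\end{equation}
The pairs $(X_i,Y_i)$ are generated independently. Each coordinate receives a fair bit $\chi_i$ and an independent type $Q_i$, as follows.
\begin{itemize}
\item With probability $k/p$, the coordinate is a \emph{signal}. Draw independent fair signs $A_i,B_i$. Let $X_i=u$ if $A_i=1$, and $X_i=v$ otherwise. Let $Y_i=0$ if $B_i=1$, and $Y_i=u+v$ otherwise. Then $X_i-Y_i\in\{\pm u,\pm v\}$, and since $g$ is even,
\[
g(X_i-Y_i)=\tfrac12\big(g(u)+g(v)\big)+\tfrac12\Delta A_iB_i.
\]
\item With probability $\mu_e$, it is a \emph{mask} of type $e$. The pair $(X_i,Y_i)$ is the endpoint of the move $e$ selected by $\chi_i$. Thus $X_i-Y_i\in\{0,t_e\}$.
\item Otherwise, $X_i=Y_i=0$.
\end{itemize}
These inputs satisfy the promise. Each move changes only one player's entry, so $X$ and $Y$ are independent given $Q=(Q_1,\dots,Q_p)$.

Fix the shared random bits so that the protocol fails with probability at most $\lambda$ under this distribution. Let $\Pi$ be its transcript. The set of inputs with a given transcript is a product set. Hence $X$ and $Y$ are also independent given $(Q,\Pi)$.

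\paragraph{Step 2: the transcript is informative about the signals.} Let $A,B$ be the vectors of signs at the signal coordinates, and put $V:=\langle A,B\rangle$. Writing $S=S(X-Y)$, we have
\[
S=\E[S\mid Q]+\tfrac12\Delta V+Z,
\]
where $Z$ is the centered contribution of the masks. By~\eqref{mu} and~\eqref{kprop}, $\E S\leq2R$ and $\E Z^2\leq\lambda k\Delta^2/4$. Outside an event of probability $2\lambda+\lambda^{1/2}$, we therefore have both
\[
|\hat S-S|\leq\frac{2\ve R}{\lambda}\leq2\lambda\sqrt k\,\Delta
\qquad\text{and}\qquad |Z|\leq\tfrac12\lambda^{1/4}\sqrt k\,\Delta.
\]
When both hold, the statistic $\hat V:=2(\hat S-\E[S\mid Q])/\Delta$ is within $(4\lambda+\lambda^{1/4})\sqrt k$ of $V$.

Let $\psi$ be the nearest-point map onto $[-40\sqrt k,40\sqrt k]$. Since $\E V^4\leq k+3k^2\leq4k^2$, we have $\E(V-\psi(V))^2\leq k/400$. Also,
\[
\E\big(\psi(\hat V)-\psi(V)\big)^2\leq\Big((4\lambda+\lambda^{1/4})^2+6400\,(2\lambda+\lambda^{1/2})\Big)k.
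\]
Fix $\lambda$ so that the right side is at most $k/400$. Then $\E(\psi(\hat V)-V)^2\leq k/100$.

Let $\Sigma_A,\Sigma_B$ be the covariance matrices of $A,B$ given $(Q,\Pi)$. The statistic $\hat V$ is a function of $(Q,\Pi,Y)$. The vector $A$ is determined by $(Q,X)$ and the vector $B$ by $(Q,Y)$, because $u\neq\pm v$. By conditional independence,
\[
\frac k{100}\geq\E\var(V\mid Q,\Pi,Y)=\E\big[B^\top\Sigma_AB\big]\geq\E\tr(\Sigma_A\Sigma_B).
\]
Now apply Lemma~\ref{cov} conditionally on $(Q,\Pi)$. The expected number of signals is $k$. Since $A$ and $B$ are conditionally independent, the expected sum of the two relative entropies is $I(A,B;\Pi\mid Q)$. It follows that
\begin{equation}\label{info}
I(A,B;\Pi\mid Q)\geq\frac18\Big(\frac k{32}-\frac k{100}\Big)\geq\frac k{400}.
\end{equation}
The left side is at most $s\log2$, which settles Case (b). We continue with Case (a).

\paragraph{Step 3: the transcript is sensitive to single coordinates.} Let $D:=(Q,A,B)$, and let $D_{-i}$ be the part of $D$ that belongs to coordinates other than $i$. Let $P^i_{z,z'}$ be the joint law of $(\Pi,D_{-i})$ when $(X_i,Y_i)$ is set to $(z,z')$ and the other coordinates are drawn as above. Put
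\[
H_i:=h\big(P^i_{v,v},P^i_{u,u}\big).
\]
Apply~\eqref{lsi} to the sign vector $(A,B)$ for each fixed $Q$, and average over $Q$. The laws $P^i_{z,z'}$ all have the same marginal for $D_{-i}$. So the term for $A_i$ is
\begin{equation}\label{termA}
\frac kp\cdot\frac12\sum_{z'\in\{0,\,u+v\}}h\big(P^i_{v,z'},P^i_{u,z'}\big)^2,
\end{equation}
and the term for $B_i$ is
\begin{equation}\label{termB}
\frac kp\cdot\frac12\sum_{z\in\{v,\,u\}}h\big(P^i_{z,0},P^i_{z,u+v}\big)^2.
\end{equation}

We claim that each term is at most $(k/p)H_i^2$. For a one-way protocol, $P^i_{z,z'}$ does not depend on $z'$. Then~\eqref{termA} equals $(k/p)H_i^2$, and~\eqref{termB} vanishes.

For a general protocol we have $v=0$, and we use the Pythagorean argument of~\cite{bjks}. The remaining entries of the two players are independent given $D_{-i}$, and each transcript corresponds to a product set. Hence $P^i_{z,z'}(\omega)=F_z(\omega)F'_{z'}(\omega)$ for some non-negative functions $F_z,F'_{z'}$. By the arithmetic--geometric mean inequality,
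\[
\frac12\sum_{z'\in\{0,u\}}h\big(P^i_{0,z'},P^i_{u,z'}\big)^2
=1-\sum_\omega\sqrt{F_0F_u}\;\frac{F'_0+F'_u}2
\leq1-\sum_\omega\sqrt{F_0F_uF'_0F'_u}=H_i^2.
\]
Exchanging the players gives the same bound for~\eqref{termB}, and the claim follows. Combining it with~\eqref{info}, we obtain
\begin{equation}\label{sens}
\sum_{i=1}^pH_i^2\geq\frac p{800}.
\end{equation}

\paragraph{Step 4: the transcript is informative about the masks.} For a move $e$, let $h_{i,e}$ be the Hellinger distance between the laws $P^i$ at its two endpoints. The moves join $(v,v)$ to $(u,u)$, so $H_i\leq\sum_eh_{i,e}$. Since $\sum_e1/\mu_e=2pd^2/\lambda$, the Cauchy--Schwarz inequality gives
\[
\sum_e\mu_eh_{i,e}^2\geq\frac{\lambda H_i^2}{2pd^2}.
\]
The bits $\chi_i$ are independent of each other and of $D$. Using~\eqref{js} on each event $\{Q_i=e\}$, and then~\eqref{sens}, we conclude that
\[
s\log2\ \geq\ I(\chi;\Pi\mid D)\ \geq\ \sum_{i=1}^pI(\chi_i;\Pi\mid D)\ \geq\ \frac12\sum_{i=1}^p\sum_e\mu_eh_{i,e}^2\ \geq\ \frac{\lambda}{3200\,d^2}.
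\]
This completes the proof. \qed

\subsection{Proofs of Corollaries~\ref{cormain} and~\ref{zeroone}.}

\begin{proof}[Proof of Corollary~\ref{cormain}]
The function $\Lambda$ is non-increasing in $\ve$, so the constants inside it may be enlarged freely. The upper bounds in~\eqref{main} are then Theorems~\ref{upper} and~\ref{uppertwo}.

For the lower bounds, we simulate measurements of $X-Y$. In the non-adaptive case, Alice sends each $\langle a_l,X\rangle$ rounded to the nearest multiple of $\sigma$, and Bob subtracts $\langle a_l,Y\rangle$. In the adaptive case, both players announce their rounded inner products. For fixed $X,Y$, the error is a function of $a_l$ and is at most $\sigma$, so it is an admissible noise. Each measurement costs at most $CL$ bits, and Theorem~\ref{lower} applies.

A $q$-pass algorithm with memory $s$ can be run on the stream that adds $X$ and then subtracts $Y$. This stream stays in $\I^p$. The result is a protocol of cost $(2q-1)s$, which is one-way when $q=1$. This proves the lower bounds on $s_q(\ve)$.

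For the upper bounds on $s_q(\ve)$, round the entries of each $a_l$ to multiples of $1/(40pM)$. This changes $\langle a_l,x\rangle$ by at most $1/40$, by an amount that depends only on $a_l$ and $x$. So Theorems~\ref{upper} and~\ref{uppertwo} still apply. Each rounded measurement, and each flagged index, is stored in at most $CL$ bits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{zeroone}]
Values of $M$ for which $g$ vanishes on $\I$ are trivial and may be ignored. If~\eqref{zo} holds, then dropping the term $1/p$ in~\eqref{ddef} gives $\Lambda(\ve)\leq\ve^{-\kappa-2}(2\log M)^\kappa$. So $g$ is tractable in one pass by Corollary~\ref{cormain}.

Conversely, suppose that $s_1(\ve)\leq(L/\ve)^{\beta}$ for some constant $\beta$ and all $\ve\leq1/3$. Take $u,v,t_j$ as in~\eqref{zo}. By Lemma~\ref{reorder}, we may assume that $m\leq2M$. Apply Theorem~\ref{lower} with $\ve=\theta(u,v)/C_0$, for which the scale of the pair in $\Lambda(C_0\ve)$ is $g(u)$. For every $p$, we get
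\[
\sum_{j=1}^m\sqrt{\frac{g(t_j)}{g(u)}}+\frac{2M}{\sqrt p}\ \geq\ d_{g(u)}(u-v)\ \geq\ \sqrt c\,\Big(\frac\ve L\Big)^{\beta/2}.
\]
Choose $p=\lceil(M/\ve)^{\beta'}\rceil$, with $\beta'$ large enough in terms of $\beta$ that $2M/\sqrt p$ is at most half of the right side. Then $L$ is at most a constant multiple of $\ve^{-1}\log M$, and~\eqref{zo} follows for a sufficiently large $\kappa$.

For $q\geq2$, the same argument applies with $v=0$ and with $\Lambda_0$ in place of $\Lambda$.
\end{proof}

\end{document}
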